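\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\hZ}{\tfrac12\mathbb{Z}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{mainthm}{Theorem}

\begin{document}

\title{The exact regularity of the differences between the Brjuno functions of the classical continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee and Marmi compared the classical Brjuno function of exponent $\nu$ with those of the by-excess, odd, even and odd-odd continued fractions. They obtained H\"older continuity of the difference in the by-excess and odd cases for $\nu<2$, and conjectured it in the remaining case. We find the optimal modulus of continuity of all these differences for every $\nu>0$: it is $h^{\nu/2}$ if $\nu<2$ and $h\log(1/h)$ if $\nu\ge2$. This proves the H\"older continuity conjectured by Lee and Marmi.

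We also compute the H\"older exponent at every real number. For $\nu\le2$ the differences are nowhere differentiable. For $\nu>2$ they are multifractal, and the by-excess difference is differentiable exactly where the Wilton series of exponent $\nu-2$ converges.
\end{abstract}

\section{Introduction}
Let $x=[a_0;a_1,a_2,\dots]$ be the \emph{regular continued fraction (RCF) expansion} of an irrational number, and let $P_n/Q_n$ be its convergents. One says that $x$ is a \emph{Brjuno number} when $\sum Q_n^{-1}\log Q_{n+1}$ is finite. By the theorems of Brjuno \cite{Brj71} and Yoccoz \cite{Yoc95}, these are exactly the $x$ for which all holomorphic germs with multiplier $e^{2\pi ix}$ are linearizable. Yoccoz replaced the series by a sum along the orbit of $x$ under the \emph{Gauss map} $G(x)=\{1/x\}$, the \emph{Brjuno function}.

This function is unbounded on every interval, but its singular part is very stable. Marmi, Moussa and Yoccoz \cite{MMY97} proved that it changes by a $1/2$-H\"older function when $G$ is replaced by the nearest-integer map. They conjectured the same regularity for the sum of the Brjuno function and the logarithm of the size of the quadratic Siegel disk. That sum is continuous \cite{BC06}, is $1/2$-H\"older on numbers of high type \cite{CC15}, and is not $\eta$-H\"older for $\eta>1/2$ \cite{Che08}. Here we consider the arithmetic side of this picture, and determine exactly how regular the difference between the Brjuno functions of two classical algorithms is.

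\subsection{Brjuno functions of the classical continued fractions}
Let $\nu>0$. Given a starting point $x_0\in(0,1)$ depending on $x\in\R\setminus\Q$, and a map $A$, put $x_n=A^n(x_0)$ and form
$$\sum_{n=0}^\infty(x_0\cdots x_{n-1})^\nu\log\frac1{x_n}\in(0,\infty].$$
This defines the following five functions.
$$
\begin{array}{llll}
\text{continued fraction}&\text{function}&x_0&A(x)\\ \hline
\text{regular}&B_{1,\nu}&\{x\}&\{1/x\}\\
\text{nearest-integer (NICF)}&B_{1/2,\nu}&\dist(x,\Z)&\dist(1/x,\Z)\\
\text{by-excess}&B_{0,\nu}&\{x\}&\{-1/x\}\\
\text{odd (OCF)}&B_{odd,\nu}&\dist(x,2\Z)&\dist(1/x,2\Z+1)\\
\text{even (ECF)}&B_{even,\nu}&\dist(x,2\Z)&\dist(1/x,2\Z)
\end{array}
$$
The function $B_{0,\nu}$ is called the \emph{semi-Brjuno function}. The map of the odd-odd continued fraction (OOCF) is conjugate to the ECF map \cite{KLL22}, and its Brjuno function is given by
\begin{equation}\label{eq:Boo}
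B_{oo,\nu}(x)=(1+x)^\nu B_{even,\nu}\Big(\frac{1-x}{1+x}\Big)\quad\text{for }0<x<1,
\end{equation}
see \cite[Section 4.2]{LM21}. We take \eqref{eq:Boo} as the definition, and extend $B_{oo,\nu}$ to an even $2\Z$-periodic function. The objects of this paper are the four differences
\begin{equation}\label{eq:D}
\begin{aligned}
D_{1/2,\nu}&=B_{1,\nu}-B_{1/2,\nu},& D_{0,\nu}(x)&=B_{1,\nu}(x)-B_{0,\nu}(x)-B_{0,\nu}(-x),\\
D_{odd,\nu}&=B_{1,\nu}-B_{odd,\nu},& D_{even,\nu}&=B_{1,\nu}-B_{even,\nu}-2^{-\nu}B_{oo,\nu}.
\end{aligned}
\end{equation}
They are defined at first on the dense set where $B_{1,\nu}$ is finite, see Lemma~\ref{le:bdd}.

Luzzi, Marmi, Nakada and Natsui \cite{LMNN10} showed that $D_{0,1}$ is bounded and conjectured that it is $1/2$-H\"older. Lee and Marmi \cite{LM21} proved this, and more generally that $D_{1/2,\nu}$, $D_{0,\nu}$ and $D_{odd,\nu}$ are $\nu/2$-H\"older for $\nu<2$. See also \cite{BLM25} for the odd part of $B_{0,1}$. For $D_{even,1}$ they stated boundedness and conjectured $1/2$-H\"older continuity. To our knowledge this conjecture, the range $\nu\ge2$, and the optimality of the exponent have remained open.

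\subsection{The modulus of continuity}
For $0<h\le1/2$, put
$$\omega_\nu(h)=\begin{cases}h^{\nu/2}&\text{if }0<\nu<2,\\ h\log(1/h)&\text{if }\nu\ge2.\end{cases}$$

\begin{mainthm}\label{main1}
Let $\nu>0$ and let $D$ be any of the differences \eqref{eq:D}. Then $D$ extends to a continuous $2\Z$-periodic function on $\R$, and
$$|D(x)-D(y)|\le C_\nu\,\omega_\nu(|x-y|)\quad\text{for }0<|x-y|\le1/2.$$
On no interval can $\omega_\nu(h)$ be replaced by a function which is $o(\omega_\nu(h))$ as $h\to0$. If $\nu<2$, there is even a constant $c_\nu>0$ such that
$$\limsup_{y\to x}\frac{|D(y)-D(x)|}{|y-x|^{\nu/2}}\ge c_\nu\quad\text{for every }x\in\R\setminus\Q.$$
\end{mainthm}

Theorems 1 and 2 of \cite{LM21} are stated for $0<\nu\le2$. Theorem~\ref{main1} shows that the endpoint has to be removed, since the differences are not Lipschitz for $\nu=2$. The next statement settles the conjecture of \cite{LM21}.

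\begin{mainthm}\label{main2}
The function $B_{1,1}-[B_{even,1}+\frac12B_{oo,1}]$ extends to a $1/2$-H\"older continuous $2\Z$-periodic function on $\R$. For any $\nu>0$, the function $B_{1,\nu}-[B_{even,\nu}+cB_{oo,\nu}]$ is bounded on $(0,1)$ if and only if $c=2^{-\nu}$, and
$$D_{even,\nu}(0)=-\frac{2^{-\nu}}{\nu},\qquad D_{even,\nu}(1)=-\frac1\nu-\log2.$$
\end{mainthm}

Thus the conjectured regularity holds, but two details of the formulation in \cite{LM21} must be changed. The period is $2$ and not $1$. The coefficient $1/2$, which is used there for all $\nu$ (also in Theorem 3), is the right one only for $\nu=1$.

\subsection{Pointwise regularity}
The \emph{H\"older exponent} $\mathfrak h_f(x)$ is the supremum of the $\eta$ for which there is a polynomial $R$ with $f(y)=R(y)+O(|y-x|^\eta)$ as $y\to x$. The \emph{irrationality exponent} $\tau(x)\in[2,\infty]$ of an irrational $x$ is the supremum of the $\tau$ such that $|x-p/q|<q^{-\tau}$ for infinitely many $p/q$.

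\begin{mainthm}\label{main3}
Let $\nu>0$ and let $D$ be any of the differences \eqref{eq:D}. Then
$$\mathfrak h_D(x)=\begin{cases}
\min\{\nu,1\}&\text{if }x\in\Q,\\
\nu/2&\text{if }x\notin\Q\text{ and }\nu\le2,\\
1+(\nu-2)/\tau(x)&\text{if }x\notin\Q\text{ and }\nu>2.
\end{cases}$$
In particular, if $\nu>2$ and $1\le\eta\le\nu/2$, then $\{x:\mathfrak h_D(x)=\eta\}$ has Hausdorff dimension $2(\eta-1)/(\nu-2)$.
\end{mainthm}

\begin{mainthm}\label{main4}
Let $D$ be any of the differences \eqref{eq:D}. If $\nu\le2$, then $D$ is nowhere differentiable. If $\nu>2$, then $D$ is not differentiable at any rational number, and it is differentiable at every irrational $x$ for which the series
\begin{equation}\label{eq:W}
\sum_{n=0}^\infty(-1)^n\frac{\log Q_{n+1}}{Q_n^{\nu-2}}
\end{equation}
converges absolutely. The function $D_{0,\nu}$, $\nu>2$, is differentiable at an irrational $x$ if and only if \eqref{eq:W} converges.
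\end{mainthm}

For $\nu=3$, the convergence of \eqref{eq:W} defines the \emph{Wilton numbers}. Balazard and Martin \cite{BM13} met them as the points of differentiability of the autocorrelation of the fractional part. Proposition~\ref{pr:diff} also gives a necessary and sufficient condition for $D_{odd,\nu}$ and $D_{even,\nu}$.

Our upper bound follows the idea of \cite{MMY97}, also used in \cite{LM21}, of iterating a functional equation until two orbits separate. Deriving pointwise exponents from uniform expansions at the rationals is the strategy of Jaffard \cite{Jaf96} for Riemann's function, and of Jaffard and Martin \cite{JM18} for the $L^p$ exponents of $B_{1,1}$ itself. Related functional equations are studied by Bettin and Drappeau \cite{BD22}, who obtain $C^m$ solutions from $C^m$ data, and by Marmi and Smania \cite{MS26}, who prove regularity dichotomies for expanding circle maps. The new ingredient here is a finite system of exact equations which contains all four differences. In it, the long passages near the indifferent fixed points of the by-excess, ECF and OOCF maps are summed by a single smooth function.

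We derive this system in Section~\ref{sec:eq}. Section~\ref{sec:mod} contains the upper bound of Theorem~\ref{main1} and the proof of Theorem~\ref{main2}. In Section~\ref{sec:rat} we study the singularities at the rationals and complete the proof of Theorem~\ref{main1}. Theorems~\ref{main3} and \ref{main4} are proved in Section~\ref{sec:pt}.

\section{The functional equations}\label{sec:eq}
In this section we show that the functions subtracted from $B_{1,\nu}$ in \eqref{eq:D} belong to a closed system of seven equations. We fix $\nu>0$, drop it from the subscripts, and write $B=B_{1,\nu}$ and $N=B_{1/2,\nu}$. Implied constants may depend on $\nu$. We put
$$L(a,b)=a^\nu\log\frac ab,\qquad\nu_1=\min\{\nu,1\},\qquad\theta=\begin{cases}1/2&\text{if }\nu=1,\\0&\text{otherwise.}\end{cases}$$
For irrational $x\in(0,1)$ and $z=1/x$, the definitions give
\begin{equation}\label{eq:basic}
\begin{aligned}
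B(x)&=\log z+x^\nu B(z),& B_{odd}(x)&=\log z+x^\nu B_{odd}(z+1),\\
B_0(x)&=\log z+x^\nu B_0(-z),& B_{even}(x)&=\log z+x^\nu B_{even}(z),
\end{aligned}
\end{equation}
and $N(x)=\log z+x^\nu N(z)$ if $x<1/2$. These identities, and those derived from them in this section, hold in $(-\infty,\infty]$.

\subsection{Elementary functions}
Let $\mathcal S$ be the space of smooth functions on $(0,1/2]$ of the form
$$S(x)=S(0)+\lambda(S)\,x\log\frac1x+\mu x+R(x),\qquad R^{(i)}(x)=O_i(x^{3/2-i})\text{ for all }i\ge0.$$
It contains $f_1(x)+xf_2(x)\log x$ whenever $f_1,f_2\in C^\infty[0,1/2]$. Each $S\in\mathcal S$ satisfies
\begin{equation}\label{eq:S1}
S'(x)=\lambda(S)\log\frac1x+O(1),\qquad S^{(i)}(x)=O_i(x^{1-i})\quad(i\ge2).
\end{equation}
By integration,
\begin{equation}\label{eq:S2}
|S(b)-S(a)|\lesssim(b-a)\log(1/b)\quad\text{for }0\le a<b\le1/2.
\end{equation}
Let $\mathcal E$ be the space of continuous $2\Z$-periodic functions $g$ such that $x\mapsto g(n\pm x)$ lies in $\mathcal S$ for every $n\in\Z$. We write $\lambda_\pm(g,n)$ for the two values of $\lambda$.

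\begin{lem}\label{le:H}
There is a smooth function $H:(0,\infty)\to\R$ with $H(t+1)-H(t)=L(t+1,t)$ such that
$$x^\nu H\Big(\frac1x\Big),\qquad x^\nu H\Big(\frac1{2x}\Big),\qquad x^\nu H\Big(\frac{1+x}{2x}\Big)$$
belong to $\mathcal S$. All three have $\lambda=\theta$, and their values at $0$ are $1/\nu$, $2^{-\nu}/\nu$, $2^{-\nu}/\nu$.
\end{lem}

The proof is a standard summation and is given in Appendix~\ref{ap:H}. For $\nu=1$ one can take $H(t)=t\log t-\log\Gamma(t)$.

We define three $\Z$-periodic functions $\kappa$, $K$, $M$. The function $\kappa$ is odd, $K(0)=M(0)=H(1)$, and
\begin{align*}
\kappa(t)&=\big(1-(1-t)^\nu\big)\log\frac{1-t}t&&(0<t\le1/2),\\
K(t)&=H(t)-\log t,\qquad M(t)=H(t)+\max\{L(1-t,t),0\}&&(0<t<1).
\end{align*}
For $0<t\le1/2$ we have $M(1-t)=H(1-t)$ and
$$K(t)=H(1+t)-L(1+t,t)-\log t,\qquad M(t)=H(1+t)-L(1+t,t)+L(1-t,t).$$
Hence $\kappa,K,M\in\mathcal E$, and at every integer their pairs $(\lambda_+,\lambda_-)$ are $(\nu,-\nu)$, $(-\nu,0)$ and $(-2\nu,0)$. The function $\widetilde M(t)=M((t+1)/2)$ is also in $\mathcal E$. Its pair is $(0,0)$ at even integers and $(-\nu,0)$ at odd integers.

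\subsection{The system of equations}
Write $f^\sharp(t)=f(t+1)$, and set
$$Z(t)=B_0(t)+B_0(-t),\quad U=B_{even}+2^{-\nu}B_{oo},\quad V(t)=2^{-\nu}(B_{even}+B_{oo})(1+2t).$$
The members of $\mathcal Y=\{N,Z,B_{odd},B_{odd}^\sharp,U,U^\sharp,V\}$ are even and $2\Z$-periodic. Since $N$, $Z$ and $V$ are $\Z$-periodic, $\mathcal Y$ is stable under $\sharp$.

\begin{prop}\label{pr:sys}
We have $B(-t)=B(t)-\kappa(t)$ for all irrational $t$. For $Y\in\mathcal Y$, irrational $x\in(0,1/2)$ and $z=1/x$, we have
\begin{equation}\label{eq:sys}
Y(x)=\log z+s_Y(x)+x^\nu\big[Y^*(z)-g_Y(z)\big],
\end{equation}
where $s_Y\in\mathcal S$, $Y^*\in\mathcal Y$ and $g_Y\in\mathcal E$ are as follows.
$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l|c|c|c}
Y&s_Y(x)&\lambda(s_Y)&Y^*&g_Y\\ \hline
N&0&0&N&0\\
Z&x^\nu H(z)&\theta&Z&K\\
B_{odd}&0&0&B_{odd}^\sharp&0\\
B_{odd}^\sharp&-\kappa(x)&-\nu&B_{odd}&0\\
U&x^\nu H((z+1)/2)&\theta&U&\widetilde M\\
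U^\sharp&x^\nu H(z)+L(1-x/2,x/2)+\log x&\theta-\nu/2&V&M\\
V&x^\nu H(z/2)+L(1-x,x)+\log x&\theta-\nu&U^\sharp&\widetilde M^\sharp
\end{array}$$
For $Y=B_{odd}$ and $Y=U$, equation \eqref{eq:sys} holds for all irrational $x\in(0,1)$.
\end{prop}

\begin{proof}
The assertions about $s_Y$ follow from Lemma~\ref{le:H}. The rows $N$ and $B_{odd}$ are the basic equations.

\emph{The regular and odd continued fractions.} For $x<1/2$, apply \eqref{eq:basic} at $1-x$ and then at $x/(1-x)$. As in \cite{LM21}, this gives
$$B(1-x)=\log\frac1{1-x}+L(1-x,x)+x^\nu B(z)=\log z-\kappa(x)+x^\nu B(z).$$
So $B(-x)=B(x)-\kappa(x)$, and this extends to all $t$ because $\kappa$ is odd and periodic. The same two steps give the same formula for $B_{odd}(1-x)=B_{odd}^\sharp(x)$, with $B_{odd}(z)$ in place of $B(z)$.

\emph{The by-excess continued fraction.} For irrational $w>1$ let $f(w)=w^\nu B_0(1-1/w)$. By \eqref{eq:basic},
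$$f(w)=L(w,w-1)+(w-1)^\nu B_0\Big(-\frac1{w-1}\Big).$$
If $w>2$, the last term is $f(w-1)$, so $f-H$ has period $1$ on $(1,\infty)$. If $w=1+t$ with $0<t<1$, the last term is $B_0(t)+\log t$. Therefore $f=H-K+B_0$ on $(1,\infty)$, that is,
$$B_0(-x)=x^\nu\big[H(z)-K(z)+B_0(z)\big].$$
Adding the equation for $B_0(x)$ gives the row $Z$.

\emph{The even and odd-odd continued fractions.} Now let $f(w)=w^\nu B_{even}(1-1/w)$. Since $B_{even}(1+t)=B_{even}(1-t)$,
$$f(w)=L(w,w-1)+(w-1)^\nu B_{even}\Big(1-\frac1{w-1}\Big),$$
and again $f-H$ has period $1$. If $w=1+t$ with $0<t<1$, the last term is $t^\nu B_{even}((1-t)/t)$. By \eqref{eq:Boo}, it equals $2^{-\nu}B_{oo}(2t-1)$ if $t>1/2$. If $t<1/2$, then
$$2^{-\nu}B_{oo}(1-2t)=(1-t)^\nu B_{even}\Big(\frac t{1-t}\Big)=L(1-t,t)+t^\nu B_{even}\Big(\frac{1-t}t\Big).$$
As $B_{oo}(2t-1)=B_{oo}(1-2t)=B_{oo}(1+2t)$, both cases give
$$f(w)=H(w)-M(w)+2^{-\nu}B_{oo}(1+2w)\quad\text{for }w>1.$$
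We take $w=z$ and $w=(z+1)/2$, and we also apply \eqref{eq:basic} to \eqref{eq:Boo} at the point $1-x$. For $0<x<1$ this yields
\begin{align}
B_{even}(1-x)&=x^\nu\big[H(z)-M(z)+2^{-\nu}B_{oo}(1+2z)\big],\label{eq:e1}\\
2^{-\nu}B_{oo}(x)&=x^\nu\big[H((z+1)/2)-\widetilde M(z)+2^{-\nu}B_{oo}(z)\big],\label{eq:e2}\\
2^{-\nu}B_{oo}(1-x)&=L(1-x/2,x/2)+2^{-\nu}x^\nu B_{even}(1+2z).\label{eq:e3}
\end{align}
The row $U$ is the sum of \eqref{eq:e2} and the equation for $B_{even}(x)$. The row $U^\sharp$ is the sum of \eqref{eq:e1} and \eqref{eq:e3}. For the row $V$, replace $x$ by $2x$ in \eqref{eq:e1} and \eqref{eq:e3}, multiply the first by $2^{-\nu}$, and add.
\end{proof}

\section{The modulus of continuity}\label{sec:mod}
In this section we iterate the system along the NICF. We first prove that the differences are bounded, and then the upper bound in Theorem~\ref{main1}.

\subsection{The nearest-integer continued fraction}
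For $x\in\R$ let $z_0=x$. As long as $z_j\notin\hZ$, write
$$z_j=b_j+\veps_jx_j\quad(b_j\in\Z,\ \veps_j=\pm1,\ 0<x_j<1/2),\qquad z_{j+1}=1/x_j.$$
Put $\beta_{-1}=1$, $\beta_j=x_0\cdots x_j$ and $d_j=\beta_{j-1}\beta_j$. Then $\beta_j=|q_jx-p_j|$, where $p_j/q_j$ are the NICF convergents. Their denominators increase, starting from $q_{-1}=0$ and $q_0=1$, and they satisfy $q_{j+1}=b_{j+1}q_j+\veps_jq_{j-1}$. By induction,
\begin{equation}\label{eq:qb}
q_j\beta_{j-1}+\veps_jq_{j-1}\beta_j=1,\quad\text{so that}\quad\tfrac23\le q_j\beta_{j-1}\le2,\quad d_j\asymp|x-p_j/q_j|.
\end{equation}
Also $\beta_j\le\beta_{j-1}/2$ and $d_{j+1}\le d_j/4$.

A \emph{cylinder of rank $n$} is a maximal open interval on which $z_0,\dots,z_{n-1}$ avoid $\hZ$. The cylinder of rank $0$ is $\R$. On a cylinder of rank $n\ge1$, the function $\beta_{n-1}$ is affine, and $z_n$ is a M\"obius bijection onto $(2,\infty)$ with $|z_n'|=\beta_{n-1}^{-2}$. Hence, if $\beta=\beta_{n-1}(x)$ and $y=x+\beta^2s$ lies in the same cylinder of rank $n$ as $x$, then
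\begin{equation}\label{eq:zoom}
\beta_{n-1}(y)=\beta(1+\gamma s),\qquad z_n(y)=z_n(x)\pm\frac s{1+\gamma s},\qquad|\gamma|=q_{n-1}\beta\le1.
\end{equation}

The expansion of a rational number $r=p/q$ in lowest terms stops at the first $n$ with $z_n\in\hZ$, which we call the \emph{depth} of $r$. Since $\beta_{n-1}(\Z+z_n\Z)=\Z+r\Z$, we then have $\beta_{n-1}(r)\in\{1/q,2/q\}$.

\subsection{Uniform boundedness}
\begin{lem}\label{le:bdd}
There is a constant $C$ such that $N-C\le Y\le N+C$ on $\R\setminus\Q$ for all $Y\in\mathcal Y\cup\{B\}$. The set $X$ on which these functions are finite contains the quadratic irrationals.
\end{lem}

\begin{proof}
Let $\xi\in(0,1)$ be a quadratic irrational, and let $a$ be its largest partial quotient. Consider the numbers $1/(i+t)$ and $1-1/(i+t)$, where $1\le i\le a$ and $t$ runs over the $G$-orbit of $\xi$. They form a finite set which contains $\xi$ and is stable under $G$ and under $x\mapsto1-x$. Each of our five maps sends $x$ to $G(x)$ or to $1-G(x)$. So all our series converge at quadratic irrationals.

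Iterating Proposition~\ref{pr:sys} gives, uniformly in $x$ and $n$,
\begin{equation}\label{eq:itY}
Y(x)=\sum_{j<n}\beta_{j-1}^\nu\log\frac1{x_j}+O(1)+\beta_{n-1}^\nu Y_n(z_n)\quad\text{with }Y_n\in\mathcal Y\cup\{B\}.
\end{equation}
Since $Y_n\ge0$, we get $Y\ge N-C$.

Let $y_n$ be the point of the cylinder of rank $n$ of $x$ at which $z_n=1+\sqrt2$. By \eqref{eq:qb}, $\beta_j(y_n)\asymp\beta_j(x)$ and $x_j(y_n)\asymp x_j(x)$ for $j\le n-2$, while $x_{n-1}(y_n)=\sqrt2-1$. So \eqref{eq:itY} gives $Y(y_n)\lesssim1+N(x)$. The function $Y$ is a sum of nonnegative continuous functions on $\R\setminus\Q$, hence lower semicontinuous there. As $y_n\to x$, it follows that $Y\lesssim1+N$. If $N(x)<\infty$, the last term of \eqref{eq:itY} is therefore $O(\beta_{n-1}^\nu+\beta_{n-1}^\nu N(z_n))$, which tends to $0$. Thus $Y\le N+C$.
\end{proof}

The set $X$ is stable under $t\mapsto n\pm t$, and $x\in X\cap(0,1)$ implies $1/x\in X$. Let $\mathcal F$ be the finite set of the functions $t\mapsto F(n\pm t)$ on $X$, where $n\in\Z$ and $F$ is one of
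\begin{equation}\label{eq:list}
D_{1/2},\quad D_0,\quad D_0+K,\quad D_{odd},\quad D_{even},\quad D_{even}+\widetilde M,\quad B-V+M.
\end{equation}
By Proposition~\ref{pr:sys}, each $F\in\mathcal F$ can be written as $B-Y+g$ with $Y\in\mathcal Y$ and $g\in\mathcal E$. It is bounded, and for $x\in X\cap(0,1/2)$ it satisfies
\begin{equation}\label{eq:F}
F(x)=S_F(x)+x^\nu F^*(1/x),\qquad S_F=g-s_Y\in\mathcal S,\quad F^*=B-Y^*+g_Y\in\mathcal F.
\end{equation}

To iterate \eqref{eq:F}, put $F_0=F$, and let $S_j$ and $F_{j+1}$ be the two functions which \eqref{eq:F} associates with $t\mapsto F_j(b_j+\veps_jt)$. Then $F_j(z_j)=S_j(x_j)+x_j^\nu F_{j+1}(z_{j+1})$. On a cylinder of rank $n$ we obtain
\begin{equation}\label{eq:it}
F=\sum_{j<n}T_j+\beta_{n-1}^\nu F_n(z_n),\qquad T_j=\beta_{j-1}^\nu S_j(x_j).
\end{equation}

\subsection{H\"older continuity}
Let $\Omega(t)=t^{\nu_1}+t(1+\log(1/t))$ for $0<t\le1$, and $\Omega(t)=\Omega(1)$ for $t>1$. This is a nondecreasing function.

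\begin{lem}\label{le:loc}
Each $F\in\mathcal F$ has a limit $F(\zeta)$ along $X$ at every $\zeta\in\hZ$. As $t\to0^+$,
\begin{equation}\label{eq:loc}
F(\zeta\pm t)=F(\zeta)+\lambda_\pm t\log\frac1t+\mu_\pm t+t^\nu\Pi_\pm(1/t)+O(t^{3/2}),
\end{equation}
where $\lambda_\pm=\lambda_\pm(F,\zeta)$ and $\mu_\pm$ are constants. Each of $\Pi_\pm(u)$ is of the form $F^\circ(u)$ or $2^\nu F^\circ(u/4-1/2)$ with $F^\circ\in\mathcal F$. In particular, $|F(\zeta\pm t)-F(\zeta)|\lesssim\Omega(t)$.
\end{lem}

\begin{proof}
By the symmetries of $\mathcal F$, each one-sided expansion reduces to one on the right of $0$ or on the left of $1/2$. The first is \eqref{eq:F}. For the second, let $x=1/2-t$, so that $1/x=2+t'$ with $t'=2t/x$. Applying \eqref{eq:F} twice,
$$F(x)=S_F(x)+x^\nu S_{F^*}(t')+(2t)^\nu F^{**}\Big(\frac1{4t}-\frac12\Big).$$
This has the required form, with
\begin{equation}\label{eq:half}
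\lambda_-(F,1/2)=2^{2-\nu}\lambda_+(F^*,0).
\end{equation}

It remains to see that the two one-sided limits agree. We may assume that $F=B-Y$, so that
\begin{equation}\label{eq:refl}
F(-t)=F(t)-\kappa(t).
\end{equation}
Since $\kappa(0)=0$, this settles $\zeta=0$, and hence all integers. For the other points, translations and \eqref{eq:refl} reduce us to $\zeta=1/2$ and $Y\in\{N,Z,V,B_{odd},U\}$. In the first three cases $F$ has period $1$, and we use \eqref{eq:refl} with $\kappa(1/2)=0$. In the last two cases \eqref{eq:F} holds on $(0,1)$, with $S_F$ smooth there, and $F^*$ has a limit at $2$.
\end{proof}

\begin{prop}\label{pr:mod}
Each $F\in\mathcal F$ satisfies $|F(u)-F(v)|\lesssim\omega_\nu(|u-v|)$ for $u,v\in X$ with $0<|u-v|\le1/2$.
\end{prop}

\begin{proof}
Let $h=|u-v|$, and let $m$ be the largest rank of a cylinder containing both points. For $j\le m$ put
$$h_j=|z_j(u)-z_j(v)|,\qquad\Delta_j=|F_j(z_j(u))-F_j(z_j(v))|.$$
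There is a point of $\hZ$ between $z_m(u)$ and $z_m(v)$, so $\Delta_m\lesssim\Omega(h_m)$ by Lemma~\ref{le:loc}.

For $j<m$, write $u_j=x_j(u)$, $v_j=x_j(v)$ and $\ell_j=-\log\max\{u_j,v_j\}$. Then $h_j<1/2$ and $h_{j+1}=h_j/(u_jv_j)\ge4h_j$. Moreover,
$$\log2\le\ell_j\le\min\{\log(h_{j+1}/h_j),\log(1/h_j)\}.$$
From \eqref{eq:F}, \eqref{eq:S2} and $\min\{u_j,v_j\}\le(u_jv_j)^{1/2}$ we get
$$\Delta_j\le C(h_j^{\nu_1}+h_j\ell_j)+(h_j/h_{j+1})^{\nu/2}\Delta_{j+1}.$$
Consequently,
$$\Delta_0\lesssim\sum_{j<m}\Big(\frac h{h_j}\Big)^{\nu/2}(h_j^{\nu_1}+h_j\ell_j)+\Big(\frac h{h_m}\Big)^{\nu/2}\Omega(h_m).$$
If $\nu<2$, choose $\eta\in(\nu/2,\nu_1)$. Then $\Omega(t)\lesssim\min\{t,1\}^\eta$, and
$$\Delta_0\lesssim h^{\nu/2}\Big(1+\sum_{j<m}h_j^{\eta-\nu/2}\Big)\lesssim h^{\nu/2}.$$
If $\nu\ge2$, then $(h/h_j)^{\nu/2}\le h/h_j$, and $\Delta_0\lesssim h\sum_{j<m}\ell_j+h\log(1/h)$. For $m\ge1$ the sum of the $\ell_j$ is at most $\log(h_{m-1}/h)+\log(1/h_{m-1})=\log(1/h)$.
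\end{proof}

Since $X$ is dense, every $F\in\mathcal F$ extends continuously to $\R$, and the upper bound in Theorem~\ref{main1} is proved. From now on $F$ denotes this extension. The formulas \eqref{eq:F}, \eqref{eq:it} and \eqref{eq:loc} remain true by continuity.

\begin{proof}[Proof of Theorem~\ref{main2}]
The first assertion is the case $\nu=1$ of Proposition~\ref{pr:mod}. The second holds because $D_{even}$ is bounded and $B_{oo}(x)\ge\log\frac{1+x}{1-x}$ is not. By \eqref{eq:F}, $D_{even}(0)=-s_U(0)$ and $D_{even}(1)=-s_{U^\sharp}(0)$. These values are given by Lemma~\ref{le:H}.
\end{proof}

\section{The singularities at the rational numbers}\label{sec:rat}
In this section we show that the differences are singular at every rational number, with uniform estimates. All the irregularity statements will follow from this.

\begin{lem}\label{le:tab}
The pairs $(\lambda_+,\lambda_-)$ of the functions \eqref{eq:list} are the following, those in the last column being multiplied by $2^{\nu-2}$.
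$$\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c|c}
F&\zeta=0&\zeta=1&\zeta=1/2\\ \hline
D_{1/2}&(0,-\nu)&(0,-\nu)&(0,0)\\
D_0&(-\theta,-\nu-\theta)&(-\theta,-\nu-\theta)&(-\nu-\theta,-\nu-\theta)\\
D_0+K&(-\nu-\theta,-\nu-\theta)&(-\nu-\theta,-\nu-\theta)&(-\nu-\theta,-\nu-\theta)\\
D_{odd}&(0,-\nu)&(\nu,0)&(0,\nu)\\
D_{even}&(-\theta,-\nu-\theta)&(\frac\nu2-\theta,-\frac\nu2-\theta)&(-\nu-\theta,-\theta)\\
D_{even}+\widetilde M&(-\theta,-\nu-\theta)&(-\frac\nu2-\theta,-\frac\nu2-\theta)&(-\nu-\theta,-\theta)\\
B-V+M&(-\nu-\theta,-\theta)&(-\nu-\theta,-\theta)&(-\frac\nu2-\theta,-\frac\nu2-\theta)
\end{array}$$
The pair at $-1/2$ is the pair at $1/2$ in reverse order. If $\nu>1$, then $\mu_++\mu_-\ne0$ for $D_{1/2}$ at $1/2$. No member of $\mathcal F$ is constant.
\end{lem}

\begin{proof}
For $F=B-Y+g$, equations \eqref{eq:F} and \eqref{eq:refl} give
$$\lambda_+(F,0)=\lambda_+(g,0)-\lambda(s_Y),\qquad\lambda_-(F,0)=\lambda_-(g,0)-\lambda(s_Y)-\nu.$$
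Applied to $F$ and $F^\sharp$, this gives the first two columns. The third follows from \eqref{eq:half}, applied to $F$ and to $t\mapsto F(1-t)$, the latter corresponding to $Y^\sharp$. The assertion at $-1/2$ follows from \eqref{eq:refl}, since elements of $\mathcal E$ are smooth on each side of $\pm1/2$.

On $(0,1/2]$ we have $D_{1/2}(x)=x^\nu D_{1/2}(1/x)$. Hence $D_{1/2}(t)$ and $D_{1/2}(1/2-t)$ are $O(t^\nu)$ as $t\to0^+$. By \eqref{eq:refl}, $D_{1/2}(1/2+t)=-\kappa(1/2-t)+O(t^\nu)$. So if $\nu>1$, then $\mu_-=0$ and $\mu_+=-4(1-2^{-\nu})$.

Finally, if $F$ were constant, then \eqref{eq:loc} along the sequence $t=1/(2n)$ would force $\lambda_\pm(F,0)=0$, contrary to the table.
\end{proof}

We shall also need the derivatives of the terms in \eqref{eq:it}. By \eqref{eq:zoom}, with $\beta=\beta_{j-1}(x)$,
$$T_j(x+\beta^2s)=\beta^\nu(1+\gamma s)^\nu S_j\Big(x_j+\frac{\sigma_js}{1+\gamma s}\Big),\qquad\sigma_j=\operatorname{sign}(x-p_j/q_j).$$
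Differentiating at $s=0$ and using \eqref{eq:S1}, we find
\begin{align}
T_j'&=\sigma_j\lambda(S_j)\beta_{j-1}^{\nu-2}\log(1/x_j)+O(\beta_{j-1}^{\nu-2}),\label{eq:T1}\\
|T_j^{(i)}|&\lesssim_i\beta_{j-1}^{\nu-2}d_j^{1-i}\qquad(i\ge2).\label{eq:T2}
\end{align}

Fix an integer $k>\nu+1$, and let
$$\rho(f;x,h)=\min_{\deg R<k}\ \max_{|y-x|\le h}|f(y)-R(y)|,$$
where $R$ runs over the real polynomials.

\begin{prop}\label{pr:rat}
There is $\delta_0\in(0,1/4]$ with the following property. Let $D$ be one of the differences \eqref{eq:D}, let $r=p/q$ be in lowest terms and of depth $n$, and let $0<h\le\delta_0q^{-2}$.
\begin{enumerate}
\item We have $\rho(D;r,h)\gtrsim q^{-\nu}(q^2h)^{\nu_1}$.
\item Suppose that $\nu>1$ and $q\ge3$. If $D=D_{1/2}$, suppose also that $z_n(r)\in\Z$. Then $\rho(D;r,h)\gtrsim q^{2-\nu}h\log(1/(q^2h))$.
\end{enumerate}
Moreover, $D(r+t)-D(r)=O_r(\Omega(|t|))$.
\end{prop}

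\begin{proof}
Let $\beta=\beta_{n-1}(r)$ and $\zeta=z_n(r)$. If $n\ge1$, then $\zeta\ge5/2$. So by \eqref{eq:zoom}, the points $y=r+\beta^2s$ with $|s|\le1/4$ lie in the cylinder of rank $n$ of $r$. By \eqref{eq:it},
$$\beta^{-\nu}D(y)=\psi(s)+\Phi(s),\qquad\psi(s)=\beta^{-\nu}\sum_{j<n}T_j(y),\quad\Phi(s)=(1+\gamma s)^\nu F_n\Big(\zeta\pm\frac s{1+\gamma s}\Big).$$
The function $\psi$ is smooth, which together with Lemma~\ref{le:loc} proves the last assertion. For $j<n$ we have $\beta_j(y)\gtrsim\beta$ and $\beta_{j-1}(y)\gtrsim2^{n-j}\beta$. Hence \eqref{eq:T2} gives
$$|\psi^{(k)}(s)|\lesssim\beta^{2k-\nu}\sum_{j<n}\beta_{j-1}(y)^{\nu-1-k}\beta_j(y)^{1-k}\lesssim1.$$
With $\delta=h/\beta^2\in[q^2h/4,q^2h]$, it follows that
\begin{equation}\label{eq:red}
\rho(D;r,h)=\beta^\nu\big[\rho(\Phi;0,\delta)+O(\delta^k)\big].
\end{equation}

Changing $s$ into $-s$ if necessary, we assume that the sign in $\Phi$ is $+$. Then \eqref{eq:loc} for $F_n$ at $\zeta$ gives
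\begin{equation}\label{eq:Phi}
\Phi(\pm t)=F_n(\zeta)(1\pm\nu\gamma t)+\lambda_\pm t\log\frac1t+\mu_\pm t+t^\nu\Pi_\pm\Big(\frac1t\pm\gamma\Big)+O(t^{3/2}).
\end{equation}
There are finitely many pairs $(F_n,\zeta\bmod2)$, and $|\gamma|\le1$. So this estimate, and the following ones as $\delta\to0$, are uniform in $r$.

\emph{The case $\nu>1$.} Let $\phi(u)=u\log(1/u)$ for $u>0$, and $\phi(u)=0$ otherwise. Up to an affine function and an error $o(1)$, the function $\delta^{-1}\Phi(\delta u)$ on $[-1,1]$ equals
$$\lambda_+\phi(u)+\lambda_-\phi(-u)+\tfrac12A_\delta|u|,\qquad A_\delta=(\lambda_++\lambda_-)\log\frac1\delta+\mu_++\mu_-.$$
The functions $\phi(u)$, $\phi(-u)$ and $|u|$ are linearly independent modulo polynomials. Hence, for some $c>0$,
$$\rho(\Phi;0,\delta)\ge c\,\delta\big(|\lambda_+|+|\lambda_-|+|A_\delta|\big)-o(\delta).$$
By Lemma~\ref{le:tab}, the bracket is bounded below by a positive constant, and \eqref{eq:red} gives (1).

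In the situation of (2) we have $n\ge1$. By \eqref{eq:F}, $F_n=D_{1/2}$ if $D=D_{1/2}$. Otherwise $F_n$ is an integer translate of $D_0+K$, $D_{odd}$, $D_{even}+\widetilde M$ or $B-V+M$. The table then shows that $\lambda_++\lambda_-\ne0$. So $|A_\delta|\gtrsim\log(1/\delta)$ for small $\delta$, which gives (2).

\emph{The case $\nu\le1$.} The function $\Pi_+$ is continuous and has period $8$, and its oscillation $\omega$ is positive by Lemma~\ref{le:tab}. Choose $t_1,t_2$ with $1/t_i\in[1/\delta,1/\delta+8]$ at which $\Pi_+(1/t+\gamma)$ attains its maximum and its minimum. Then $t_i=\delta+O(\delta^2)$, and \eqref{eq:Phi} gives
$$\Phi(t_1)-\Phi(t_2)=\omega\delta^\nu+o(\delta^\nu).$$
Let $R$ be a polynomial realizing $\rho(\Phi;0,\delta)$. Since $|\Phi-\Phi(0)|\lesssim\Omega(\delta)$ on $[-\delta,\delta]$, the same bound holds for $R-\Phi(0)$. By Markov's inequality $|R'|\lesssim\Omega(\delta)/\delta$ there, so $R(t_1)-R(t_2)=O(\delta\,\Omega(\delta))=o(\delta^\nu)$. Thus $\rho(\Phi;0,\delta)\ge\frac12\omega\delta^\nu-o(\delta^\nu)$, and \eqref{eq:red} gives (1).
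\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main1}]
Let $x$ be irrational and let $p/q$ be an RCF convergent of $x$. Since $|x-p/q|<q^{-2}$, Proposition~\ref{pr:rat}(1) gives
\begin{equation}\label{eq:irr}
\rho(D;x,2q^{-2})\ge\rho(D;p/q,\delta_0q^{-2})\gtrsim q^{-\nu}.
\end{equation}
The left-hand side is at most $\max\{|D(y)-D(x)|:|y-x|\le2q^{-2}\}$. This proves the assertions for $\nu<2$.

Let $\nu\ge2$. Every interval contains a cylinder of some rank $n\ge1$, and hence a rational $r$ with $z_n(r)=3$. By Proposition~\ref{pr:rat}(2), the oscillation of $D$ on $[r-h,r+h]$ is $\gtrsim_rh\log(1/h)$ for small $h$.
\end{proof}

\section{Pointwise regularity}\label{sec:pt}
In this section we prove Theorems~\ref{main3} and \ref{main4}. We fix one of the differences $D$ and apply \eqref{eq:it} with $F=D$. Unless another argument is shown, $x_j$, $\beta_j$ and $d_j$ are evaluated at $x$.

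\begin{lem}\label{le:scale}
Let $\nu>2$, let $x$ be irrational and let $0<h\le1/4$. Let $m=m(h)$ be the largest rank of a cylinder containing $J=[x-2h,x+2h]$. Put $\beta=\beta_{m-1}(x)$ and $\mathcal R=D-\sum_{j<m}T_j$.
\begin{enumerate}
\item For $j<m$ and $|y-x|\le h$, we have $\beta_j(y)\asymp\beta_j(x)$ and $h\lesssim d_j$.
\item For $|y-x|\le h$, we have $|\mathcal R(y)-\mathcal R(x)|\lesssim\beta^{\nu-2}h\log(2+\beta^2/h)$.
\item If $\beta^2>4h$, then $J$ contains a rational number with denominator $q\le4/\beta$, and $\dist(z_m(x),\hZ)\le8h/\beta^2$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j<m$, the function $\beta_j$ is affine and positive on $J$. In particular $p_j/q_j\notin J$. This gives (1).

By \eqref{eq:it}, $\mathcal R=\beta_{m-1}^\nu F_m(z_m)$. For $|y-x|\le h$, (1) and \eqref{eq:zoom} give $|\beta_{m-1}(y)^\nu-\beta^\nu|\lesssim\beta^{\nu-2}h$ and $|z_m(y)-z_m(x)|\lesssim h/\beta^2$. By Proposition~\ref{pr:mod}, $F_m$ is bounded and has modulus of continuity $O(t\log(2+1/t))$. This gives (2).

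If $\beta^2>4h$, then $\beta_{m-1}\ge\beta/2$ on $J$ by \eqref{eq:zoom}. By the maximality of $m$, the interval $J$ contains a rational $r$ of depth $m$. Its denominator is at most $2/\beta_{m-1}(r)\le4/\beta$, and $|z_m(x)-z_m(r)|\le8h/\beta^2$.
\end{proof}

\subsection{The H\"older exponent}
If $\eta<\min\{\mathfrak h_D(x),k\}$, then clearly $\rho(D;x,h)=O(h^\eta)$. Conversely, this bound implies $\mathfrak h_D(x)\ge\eta$ when $\eta<k$ is not an integer. We recall the standard argument. Let $R_i$ realize $\rho(D;x,2^{-i})$. The coefficient of $(y-x)^l$ in $R_{i+1}-R_i$ is $O(2^{-i(\eta-l)})$. So the coefficients of $R_i$ with $l<\eta$ converge, and the limits define a polynomial $R$. Summing the geometric series gives $R_i-R=O(2^{-i\eta})$ for $|y-x|\le2^{-i}$, as required.

\begin{proof}[Proof of Theorem~\ref{main3}]
At rational points, the theorem is contained in Proposition~\ref{pr:rat}. Let $x$ be irrational. By \eqref{eq:irr}, $\mathfrak h_D(x)\le\nu/2$. If $\nu\le2$, equality follows from Theorem~\ref{main1}. From now on let $\nu>2$.

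Suppose that $2<\tau<\tau(x)$. There are infinitely many $p/q$ with $h:=|x-p/q|<q^{-\tau}$. For large $q$, Proposition~\ref{pr:rat}(1) gives
$$\rho(D;x,2h)\ge\rho(D;p/q,h)\gtrsim q^{2-\nu}h\ge h^{1+(\nu-2)/\tau}.$$
Together with $\mathfrak h_D(x)\le\nu/2$, this proves $\mathfrak h_D(x)\le1+(\nu-2)/\tau(x)$.

If $\tau(x)=\infty$, the reverse inequality follows from Theorem~\ref{main1}. Otherwise, let $\tau>\tau(x)$ and $\eta=1+(\nu-2)/\tau$, and allow constants to depend on $x$ and $\tau$. Then $|x-p/q|\gtrsim q^{-\tau}$ for all $p/q$. By \eqref{eq:qb}, $\beta_{j-1}\lesssim d_j^{1/\tau}$, that is, $\beta_{j-1}^{\nu-2}\lesssim d_j^{\eta-1}$. Taylor's formula, \eqref{eq:T2} and Lemma~\ref{le:scale}(1) now give
$$\rho\Big(\sum_{j<m}T_j;x,h\Big)\lesssim h^k\sum_{j<m}d_j^{\eta-k}\lesssim h^\eta,$$
because $\eta<k$, the $d_j$ decrease geometrically, and $d_{m-1}\gtrsim h$.

Next, $\beta\lesssim h^{1/\tau}$. This is clear if $\beta^2\le4h$, and otherwise it follows from Lemma~\ref{le:scale}(3). So Lemma~\ref{le:scale}(2) gives $\rho(\mathcal R;x,h)\lesssim h^\eta\log(1/h)$. Hence $\mathfrak h_D(x)\ge\eta$, and we let $\tau$ decrease to $\tau(x)$.

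The last assertion follows from Jarn\'ik's theorem: for $2\le t\le\infty$, the set $\{x:\tau(x)=t\}$ has Hausdorff dimension $2/t$. See \cite{JM18} for this form of the statement.
\end{proof}

\subsection{Differentiability}
For irrational $x$ put $w_j=\beta_{j-1}^{\nu-2}\log(1/x_j)$. The coefficient $\lambda(S_j)=\lambda_{\veps_j}(F_j,b_j)$ in the next statement can be read from Lemma~\ref{le:tab}.

\begin{prop}\label{pr:diff}
Let $\nu>2$ and let $x$ be irrational. If $w_j\to0$ and $\sum_j\sigma_j\lambda(S_j)w_j$ converges, then $D$ is differentiable at $x$. For $D=D_0$, $D_{odd}$ and $D_{even}$, the converse also holds.
\end{prop}

\begin{proof}
By \eqref{eq:T1}, the series in the statement converges if and only if $\sum T_j'(x)$ does. We claim that, for $y=x\pm h$, $m=m(h)$ and $h\to0$,
\begin{equation}\label{eq:quot}
\frac{D(y)-D(x)}{y-x}=\sum_{j<m}T_j'(x)+O(w_m+w_{m+1})+o(1).
\end{equation}
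Indeed, by \eqref{eq:T2}, the difference quotient of $T_j$ is $T_j'(x)+O(\beta_{j-1}^{\nu-2}h/d_j)$. Since $h\lesssim d_j$ for $j<m$, the sum of these errors tends to $0$ by dominated convergence.

The difference quotient of $\mathcal R$ is $O(\beta^{\nu-2}\log(2+\beta^2/h))$, which is $O(w_m)$ if $\beta^2\le4h$. Otherwise $\beta^2/h\le8/\dist(z_m,\hZ)$ by Lemma~\ref{le:scale}(3). If $x_m\le1/4$, this distance is $x_m$, and we again get $O(w_m)$. If $x_m>1/4$, it is $x_m(z_{m+1}-2)/2\ge x_{m+1}/8$. As $\beta\le4\beta_m$ in this case, we get $O(w_{m+1})$. This proves \eqref{eq:quot}. The first assertion follows, because $m(h)\to\infty$.

Conversely, let $D\ne D_{1/2}$ be differentiable at $x$, so that $\rho(D;x,h)=o(h)$. Put $h_j=|x-p_j/q_j|$. By \eqref{eq:qb}, $q_j^2h_j\asymp x_j$. If $q_j^2h_j>\delta_0$, then $w_j\lesssim\beta_{j-1}^{\nu-2}$. Otherwise, for large $j$, Proposition~\ref{pr:rat}(2) gives
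$$h_jw_j\lesssim\rho(D;p_j/q_j,h_j)\le\rho(D;x,2h_j)=o(h_j).$$
Hence $w_j\to0$ and $T_j'(x)\to0$. By \eqref{eq:quot}, $\sum_{j<m(h)}T_j'(x)$ converges as $h\to0$.

It remains to check that $m(h)$ has bounded gaps. Let $I_n$ be the cylinder of rank $n\ge1$ containing $x$. On $I_{n+2}$, both $z_n$ and $z_{n+1}$ are bounded, and $z_n-2\ge1/z_{n+1}$. So $\overline{I_{n+2}}\subset I_n$. Taking $2h=\dist(x,\partial I_{n+2})$, we get $m(h)\in\{n,n+1\}$. Thus $\sum T_j'(x)$ converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main4}]
At a point of differentiability, $\rho(D;x,h)=o(h)$. Proposition~\ref{pr:rat}(1) excludes this at rational points, and \eqref{eq:irr} excludes it at irrational points when $\nu\le2$.

Let $\nu>2$ and let $x$ be irrational. The NICF convergents form a subsequence of the RCF convergents, and $P_n/Q_n$ is omitted only if $a_{n+1}=1$, see \cite{Kra91}. Suppose that $p_j/q_j=P_n/Q_n$. Then $\sigma_j=(-1)^n$ and $\beta_j\asymp1/Q_{n+1}$. By \eqref{eq:qb}, $\beta_{j-1}=Q_n^{-1}(1+O(x_j))$. Hence
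$$\sigma_jw_j=(-1)^n\frac{\log Q_{n+1}}{Q_n^{\nu-2}}+O\Big(\frac{\log2Q_n}{Q_n^{\nu-2}}\Big).$$
The errors are summable, and they also dominate the terms of \eqref{eq:W} which correspond to omitted convergents. So $\sum\sigma_jw_j$ converges, or converges absolutely, exactly when \eqref{eq:W} does.

In the case of absolute convergence, Proposition~\ref{pr:diff} applies to all four differences. For $D=D_0$ and $j\ge1$ we have $F_j=D_0+K$, so $\lambda(S_j)=-\nu$ by Lemma~\ref{le:tab}. The criterion of Proposition~\ref{pr:diff} then reduces to the convergence of $\sum\sigma_jw_j$.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{le:H}}\label{ap:H}
We work in the half-plane $\operatorname{Re}w>0$, with principal branches. Let $f_j(w)=w^{\nu-j}/(\nu-j)$ if $j\ne\nu$, and $f_j(w)=\log w$ if $j=\nu$. For $|w|\ge2$ there are convergent expansions in powers of $1/w$ of the form
$$L(w+1,w)=w^{\nu-1}\Big(1+\frac{\nu-1/2}w+\cdots\Big),\qquad f_j(w+1)-f_j(w)=w^{\nu-j-1}\Big(1+\frac{\nu-j-1}{2w}+\cdots\Big).$$
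Fix an integer $l>\nu+2$. We can choose successively real numbers $c_0=1$, $c_1=\nu/2$, $c_2,\dots,c_{l-1}$ such that $H_0=\sum_{j<l}c_jf_j$ satisfies
$$R(w):=L(w+1,w)-H_0(w+1)+H_0(w)=O(|w|^{\nu-l-1})\quad\text{for }\operatorname{Re}w\ge1/4.$$
Then $H(w)=H_0(w)-\sum_{n\ge0}R(w+n)$ is holomorphic in $\operatorname{Re}w>0$, is real on $(0,\infty)$, and solves the difference equation. Since $|w+n|\ge(|w|+n)/\sqrt2$, the sum is $O(|w|^{\nu-l})$ for $\operatorname{Re}w\ge1/4$. On this half-plane, therefore,
$$H(w)=\frac{w^\nu}\nu+\frac\nu2f_1(w)+O(|w|^{\nu-3/2}).$$

Let $x$ lie in the sector $0<|x|<3/4$, $|\arg x|<\pi/4$, and let $w$ be $1/x$, $1/(2x)$ or $(1+x)/(2x)$. Then $\operatorname{Re}w>1/4$, and $xw$ is an affine function of $x$ whose value $a$ at $0$ is $1$, $1/2$ or $1/2$, respectively. Hence, for some constant $\mu$,
$$x^\nu H(w)=\frac{a^\nu}\nu+\theta x\log\frac1x+\mu x+O(|x|^{3/2})$$
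throughout the sector. Cauchy's inequalities on the discs of centre $x\in(0,1/2]$ and radius $x/4$ give the required bounds for the derivatives of the remainder. \qed

\end{document}
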